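# Compact group actions on irrational ruled symplectic four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the symplectic actions of compact Lie groups, including finite groups, on blowups of $S^2$-bundles over a surface of positive genus, in terms of holomorphic conic bundles. No assumption is made on the action on homology. Every action is a canonical iterated blowup of a conic bundle. We determine which blowups exist and when two are isomorphic. As an application, we find for each $n\ge3$ the exact number of blowups up to which homologically trivial $\mathbb Z_n$-actions with fixed points extend to Hamiltonian circle actions. Along the way we prove, for all symplectic four-manifolds with $b^+=1$, a Nakai–Moishezon criterion and an equivariant version of McDuff's theorem that deformation implies isotopy.

## 1. Introduction

Karshon [Ka] classified Hamiltonian circle actions in dimension four. Holm and Kessler [HK, Theorem 2.13] determined which of them occur on a given blowup of an irrational ruled manifold. They showed that every such action comes from a minimal ruled manifold by equivariant blowups, whose sizes can be read from the symplectic class. Their theorem holds for every compact group that acts trivially on $H_2$.

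For the circle this gives a classification, because Karshon's graphs say when a blowup exists and show that it is unique. For other groups, existence and uniqueness remain to be decided. Actions that are nontrivial on $H_2$ are not covered, and they need not come from a minimal ruled manifold.

Later work showed that finite groups behave differently from the circle. Chiang and Kessler [CK] found homologically trivial cyclic actions of even order that do not extend to circle actions. Lindsay and Zhang [LZ] found such involutions on minimal ruled manifolds, and restricted the finite groups that can act. They also proved that on a minimal ruled manifold of genus at least two, a homologically trivial cyclic action of order at least three extends after a possible change of symplectic form. For rational surfaces, Chen, Li and Wu [CLW] studied symplectic conic bundles and equivariant symplectic cones, and raised the problem of classification up to equivariant symplectomorphism.

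In this paper we remove the homological hypothesis from the theorem of Holm and Kessler (Theorem 2.6). We then prove the matching uniqueness and existence theorems for every compact group (Theorems 2.7–2.9). We deduce that the extension theorem of Lindsay and Zhang holds without changing the form, and we find exactly how many blowups it survives (Theorem 3.1).

Without a group, such results are proved by inflating along embedded holomorphic curves [M3]. These curves need not exist for an invariant almost complex structure. We replace inflation by a numerical criterion that holds for every compatible almost complex structure (Theorem 2.11).

## 2. Statement of Main Results

**2.1. Notation.** Our four-manifolds are closed and connected, and we identify $H^2$ with $H_2$. Throughout, $G$ is a compact Lie group acting effectively. An **isomorphism** of symplectic $G$-manifolds is an equivariant symplectomorphism.

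Two invariant symplectic forms are **deformation equivalent** if a path of invariant symplectic forms joins them. We write $\mathcal C_G(M,\omega)$ for the set of classes of the forms deformation equivalent to $\omega$. When $b^+=1$, it lies in the **forward cone**
$$\mathcal P=\{a\in H^2(M;\mathbb R)\mid a^2>0,\ a\cdot[\omega]>0\}.$$

A **fixed curve** is a two-dimensional component of the fixed set of a nontrivial element of $G$. A **stratum** is a component of the set of points with a given stabilizer. A **center** is a finite invariant subset. Two centers are **isotopic** if an equivariant isotopy carries one to the other, or equivalently if they have equally many points in each stratum.

**2.2. Notation.** We call $(M,\omega)$ **irrational ruled** if it is a $k$-fold symplectic blowup, $k\geq0$, of an $S^2$-bundle over a surface $\Sigma$ of positive genus. Let $F$ be the fiber class. By [Bi], the set of classes of embedded symplectic $(-1)$-spheres is
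$$\mathcal E(M)=\{E_1,\dots,E_k,F-E_1,\dots,F-E_k\}.\tag{2.3}$$

As in [HK], the **size** of a class is its area divided by $2\pi$, and $[\omega]$ is encoded by a vector $(\lambda_F,\lambda_B;\delta_1,\dots,\delta_k)$. Here $\lambda_F$ and $\delta_i$ are the sizes of $F$ and $E_i$, and the volume is $(2\pi)^2(\lambda_F\lambda_B-\frac12\sum\delta_i^2)$. By [HK, Theorem 2.14 and Corollary 5.4], we may choose the bundle and the $E_i$ so that
$$\tfrac12\lambda_F=\delta_1=\dots=\delta_m>\delta_{m+1}\ge\dots\ge\delta_k,\qquad 0\le m\le k.\tag{2.4}$$
Let $\varepsilon_1>\dots>\varepsilon_r$ be the distinct values among $\delta_{m+1},\dots,\delta_k$.

**2.5. Definition.** A **model** of a symplectic $G$-manifold $(M,\omega)$ is a smooth projective surface $X$ with a holomorphic $G$-action, together with an equivariant diffeomorphism $M\cong X$ under which $\omega$ is deformation equivalent to an invariant Kähler form. We write $\mathcal C_G(X)$ for the cone of such a form.

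A **$G$-conic bundle** is an equivariant holomorphic map $\pi\colon X\to\Sigma$ from such a surface, each fiber of which is a smooth rational curve or a pair of $(-1)$-curves meeting transversally at one point. Two of them are **isomorphic as fibrations** if they are related by equivariant orientation-preserving diffeomorphisms of the total spaces and the bases.

A surface obtained from a $G$-conic bundle by successively blowing up finite orbits $G\cdot z$ is **in general position** if, at each step, one of the following holds:

1. the fiber through $z$ is smooth, and its stabilizer acts trivially on $\Sigma$;
2. $\{z\}$ is a stratum;
3. $z$ lies on only one fiber component, and this component is a fixed curve.

**2.6. Theorem.** *Let $G$ act symplectically on an irrational ruled $(M,\omega)$ satisfying (2.4).*

*(a) There are symplectic $G$-manifolds $M_0,\dots,M_r=M$ such that $M_j$ is an equivariant blowup of $M_{j-1}$ of size $\varepsilon_j$, along a center $Z_j$ with $\#\{i\mid\delta_i=\varepsilon_j\}$ points. The vector of $M_0$ is $(\lambda_F,\lambda_B;\delta_1,\dots,\delta_m)$.*

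*(b) There is a $G$-conic bundle with $m$ singular fibers that is a model of $M_0$. It is canonically associated to $M_0$, up to isomorphism of fibrations.*

*(c) $M$ has a model in general position.*

We call $M_0$ the **core** of $M$. If $G$ acts trivially on $H_2$, the centers consist of fixed points and the core can be blown down further along $E_1,\dots,E_m$. This is the case treated in [HK].

The data in Theorem 2.6 form a complete invariant.

**2.7. Theorem.** *Let $M$ and $M'$ be irrational ruled symplectic $G$-manifolds with the same vector, satisfying (2.4).*

*(a) If $r=0$, they are isomorphic if and only if their conic bundles are isomorphic as fibrations.*

*(b) If $r\ge1$, they are isomorphic if and only if some isomorphism $M_{r-1}\to M'_{r-1}$ takes $Z_r$ to a center isotopic to $Z_r'$.*

The next two theorems say which data occur.

**2.8. Theorem.** *Let $(M,\omega)$ be any symplectic four-dimensional $G$-manifold with $b^+=1$.*

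*(a) If $\omega'$ is cohomologous and deformation equivalent to $\omega$, then an equivariant isotopy of $M$ carries $\omega'$ to $\omega$.*

*(b) Equivariant blowups of $(M,\omega)$ of the same size along isotopic centers are isomorphic.*

*(c) Let $(\widetilde M,\widetilde\omega)$ be a small equivariant blowup along $Z$, with exceptional classes $E_z$. Then $(M,\omega)$ has an equivariant blowup of size $\varepsilon$ along a center isotopic to $Z$ if and only if*
$$[\omega]-2\pi\varepsilon\sum_{z\in Z}E_z\in\mathcal C_G(\widetilde M,\widetilde\omega).$$

**2.9. Theorem.** *Let $X$ be a smooth projective $G$-surface with $b^+=1$, and let $a\in\mathcal P$ be an invariant class.*

*(a) Suppose that $G$ is finite. Let $Y$ be the minimal resolution of $X/G$, and let $a_Y$ be the pullback of $a\in H^2(X;\mathbb R)^G=H^2(X/G;\mathbb R)$. Let $\mathcal E(Y)$ be the set of symplectic exceptional classes of a Kähler form on $Y$. Then $a\in\mathcal C_G(X)$ if and only if $a$ is positive on the fixed curves and $a_Y$ is positive on $\mathcal E(Y)$.*

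*(b) Suppose that $X\to\Sigma$ is irrational ruled and in general position. Suppose also that $\dim G>0$, or that $G$ is finite and $\Sigma/G$ has positive genus. Then $a\in\mathcal C_G(X)$ if and only if $a$ is positive on the fixed curves and on the fiber components.*

Thus every irrational ruled symplectic $G$-manifold arises from a surface $X$ in general position and a class satisfying these inequalities. Each such pair determines exactly one action up to isomorphism.

For example, let a hyperelliptic involution act on the first factor of $\Sigma\times S^2$, and blow up a free orbit. Then $Y$ is the one-point blowup of $\mathbb{CP}^1\times\mathbb{CP}^1$, so the blowup of size $\varepsilon$ exists exactly when $\varepsilon<\min(\lambda_F,\lambda_B/2)$. Without the symmetry, the bound is $\min(\lambda_F,\sqrt{\lambda_F\lambda_B})$.

**2.10. Corollary.** *If $\dim G>0$, every irrational ruled symplectic $G$-manifold is Kähler for some invariant complex structure.*

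For Hamiltonian circle actions this is due to Karshon [Ka]. It fails for the trivial group [CP], so the deformation in Definition 2.5 cannot be omitted.

Our main tool involves no group. A **$J$-curve** is the image of a simple $J$-holomorphic map from a closed connected surface. It is **negative** if its homology class has negative square.

**2.11. Theorem.** *Let $(M,\omega)$ have $b^+=1$, and let $J$ be any $\omega$-compatible almost complex structure. A class $a$ contains a symplectic form taming $J$ if and only if $a\in\mathcal P$ and $a\cdot C>0$ for every negative $J$-curve $C$.*

Zhang [Z1] obtained this duality by inflation for blowups of $\mathbb{CP}^2$ at up to nine points, and for minimal ruled surfaces with a negative curve. Our proof uses currents, and its sources are given in Appendix A.

**2.12. Remark.** Lindsay and Zhang [LZ] construct an involution of $\Sigma\times\mathbb{CP}^1$ that is not conjugate to a holomorphic one. Their proof concerns the product complex structure. By Theorem 2.6, the involution is holomorphic for another complex structure.

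**2.13. Remark.** We take the $G$-conic bundles as building blocks and do not enumerate them. We do not decide whether cohomologous invariant forms are always deformation equivalent, or whether all actions on rational surfaces have models.

Section 3 applies these theorems to cyclic groups. Section 4 studies invariant curves and proves Theorem 2.8. Sections 5, 6 and 7 prove Theorems 2.6, 2.9 and 2.7 respectively. Appendix A, which is independent of the rest, proves Theorem 2.11.

## 3. Extending cyclic actions to Hamiltonian circle actions

For $n\ge3$, let $\ell(n)$ be the least value of $a_1+\dots+a_s$ over the continued fractions $[0;a_1,\dots,a_s]$, with positive integer entries, whose denominator is divisible by $n$. For $n=3,4,5,6,7,8$ we have $\ell(n)=3,4,4,6,5,5$.

**3.1. Theorem.** *Fix $n\ge3$ and a surface $\Sigma$ of positive genus. Consider homologically trivial symplectic $\mathbb Z_n$-actions with a fixed point, on $k$-fold blowups of $S^2$-bundles over $\Sigma$.*

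*(a) If $k\le\ell(n)$, every such action extends to a Hamiltonian circle action for the same symplectic form.*

*(b) If $k>\ell(n)$, some such action does not extend.*

A continued fraction with sum $k-1$ has denominator at most the Fibonacci number $f_k$, where $f_1=f_2=1$, and this value is attained. So for $k\ge4$, all these actions extend on $k$-fold blowups when $n>f_k$, and the bound is sharp. The examples in (b) use the idea of Chiang and Kessler [CK] of blowing up an interior point of an isotropy sphere.

### Weights

Let the circle rotate the fibers of $\mathbb P(L\oplus\mathcal O)\to\Sigma$. Blow up repeatedly, each time at a fixed point in a smooth fiber or at a node of a singular fiber. The singular fibers are then chains of invariant spheres. The **weight** of such a sphere is the order of its generic stabilizer, which is also its multiplicity in the fiber.

The first blowup in a fiber gives two spheres of weight $1$. Blowing up a node between weights $p$ and $q$ inserts a sphere of weight $p+q$. Label the first two spheres $0/1$ and $1/1$, and each new sphere by the mediant of its neighbors. This is the Stern–Brocot construction. The weight is the denominator of the label, and the label $[0;a_1,\dots,a_s]$ takes $a_1+\dots+a_s$ blowups to produce.

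So $\ell(n)$ is the least number of blowups that produces a weight divisible by $n$. The same recursion governs the isotropy spheres of symplectic $S^1$-blowups [HK, §3].

*Proof of Theorem 3.1.* (a) By [HK, Theorem 2.13], the action is obtained from a minimal one by $k$ blowups at fixed points. By Theorem 2.6(b), the minimal action has a model $X_0$ that is a $\mathbb{CP}^1$-bundle over $\Sigma$.

The induced action on $\Sigma$ is homologically trivial and has a fixed point, so it is trivial by the Lefschetz formula. The generator therefore rotates each fiber, with eigenvalues $\zeta$ and $\zeta^{-1}$ at its two fixed points. These differ because $n\ge3$, so the fixed points form two disjoint sections. Hence $X_0=\mathbb P(L\oplus\mathcal O)$, and $\mathbb Z_n$ lies in the circle of fiber rotations.

Using Facts 4.1 below, we build a model $X_k$ of $M$ one blowup at a time. For $j<k\leq\ell(n)$, no weight in $X_j$ is divisible by $n$. So $\mathbb Z_n$ and $S^1$ have the same fixed points in $X_j$. The next center is thus a node or a point of a fixed section, and in the latter case we move it into a smooth fiber. The circle action lifts, and $X_k$ is in general position for both groups.

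By Theorem 2.9(b), both $\mathcal C_{\mathbb Z_n}(X_k)$ and $\mathcal C_{S^1}(X_k)$ are cut out of $\mathcal P$ by the two sections and the fiber components. So $[\omega]$ contains an $S^1$-invariant form that is $\mathbb Z_n$-equivariantly deformation equivalent to $\omega$. Theorem 2.8(a) transfers the circle action to $(M,\omega)$. It has fixed points, so it is Hamiltonian [M1].

(b) Write $\ell=\ell(n)$. Let $q$ be the least multiple of $n$ that occurs as a weight after $\ell$ blowups. Perform these blowups. Each one after the first is at a node on the latest exceptional curve, and $E_\ell$ has weight $q$.

Now blow up a point of $E_\ell$ that is not a node. This point is fixed by $\mathbb Z_n$. We obtain a homologically trivial action with a fixed sphere $C$ in the class $E_\ell-E_{\ell+1}$. Both $C$ and $E_{\ell+1}$ have multiplicity $q$ in the fiber.

Choose a class, rational after division by $2\pi$, that gives size $1$ to these two curves and very small positive size to the other components of their fiber. After adding a large multiple of $F$, it contains an invariant Kähler form. We have
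$$\delta_{\ell+1}=1,\qquad\delta_\ell=2,\qquad\lambda_F<2q+1.$$
Make the remaining $k-\ell-1$ blowups on a fixed section, in other fibers, with very small strictly decreasing sizes.

The classes $F-E_1-E_2$ and $E_i-E_{i+1}$ for $i\le\ell$ are effective. Hence $\delta_1+\delta_2<\lambda_F$ and $\delta_1>\dots>\delta_k$. So the vector is $g$-reduced in the sense of [HK], and for $i\geq2$ the class $E_i$ is the only exceptional class of its size.

Suppose that the action extends to a Hamiltonian circle action, which we may take to be effective. By [HK, Theorem 2.13], the latter is obtained by $S^1$-blowups of sizes $\delta_1,\dots,\delta_k$, in this order. Its fixed surfaces have positive genus, so $C$ is an isotropy sphere whose weight $q'$ is divisible by $n$.

The class of $C$ shows that it is created at step $\ell$, and that step $\ell+1$ takes place at one of its poles. In particular $q'\ge q$. After step $\ell$, the moment map varies by $q'\delta_\ell$ along this sphere. The two isotropy weights at the pole have opposite signs, so the next ball extends this range by at least $\delta_{\ell+1}$. The moment image has length $\lambda_F$. Therefore $\lambda_F\ge2q+1$, a contradiction. ∎

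## 4. Invariant curves and equivariant blowups

**4.1. Facts.** The standard constructions of blowups [MP; M3] use $U(2)$-invariant local models, neighborhood theorems and Moser's method, so they are equivariant. See also [Ka, §6] and [Ch, §3.3]. We need two properties.

1. Equivariant blowups of deformation equivalent forms on $M$, along isotopic centers and of any sizes, are deformation equivalent. This holds after an equivariant diffeomorphism that is the identity on $H_2(M)$ and matches the exceptional classes. (One shrinks the balls and applies the equivariant Darboux theorem with parameters.) The complex blowup of a model is a model of the symplectic blowup.
2. A path of invariant forms, together with a path of invariant systems of disjoint exceptional spheres, blows down to a path of invariant forms with a path of invariant systems of balls.

### Unobstructed curves

Let $J$ be invariant and compatible with $\omega$. Let $C$ be a $J$-curve, parametrized by a simple map $u\colon(S,j)\to M$. Its stabilizer $H\subset G$ acts on $(S,j)$, making $u$ equivariant. If $C$ is negative, positivity of intersections shows that $H$ contains the identity component of $G$. In particular $H$ then has finite index.

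Let $\mathcal L$ be the linearized Cauchy–Riemann operator at $u$, including variations of $j$. By [IS] and [We, §3], its cokernel is naturally isomorphic to that of a real Cauchy–Riemann operator $D_C$ on the generalized normal line bundle $\nu_C$. If $du$ has $b$ zeros, counted with multiplicity, then
$$\deg\nu_C=c_1(C)-\chi(S)-b\le C^2,\tag{4.2}$$
where the inequality is adjunction.

We call $C$ **unobstructed** if $(\operatorname{coker}D_C)^H=0$. For a smooth curve in a complex surface, this means that $H^1(C,\nu_C)^H=0$. Fixed curves are unobstructed, because some element of $H$ fixes $C$ pointwise and acts on $\nu_C$ by a scalar other than $1$. We call $J$ **regular** if all its negative curves are unobstructed.

Consider the Cauchy–Riemann equation for $H$-equivariant $W^{1,p}$ maps from $S$, with $j$ in the fixed part of an $H$-invariant Teichmüller slice. Its linearization $\mathcal L^H$ is the restriction of $\mathcal L$ to invariant elements. By averaging,
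$$\operatorname{coker}\mathcal L^H=(\operatorname{coker}D_C)^H.$$
The implicit function theorem now gives the following.

**4.3. Lemma.** *If $C$ is unobstructed, every invariant almost complex structure close to $J$ has a curve in the class $[C]$.*

**4.4. Lemma.** *Let $\omega_t$ be a smooth path of invariant symplectic forms. Any smooth path $J_t$ of invariant $\omega_t$-compatible structures can be $C^\infty$-approximated by such a path that is regular for all $t$.*

*Proof.* Choose a sequence $\xi_i$ of invariant infinitesimal variations of the path, with dense span and with $\|\xi_i\|_{C^i}\le1$. A summable real sequence $(c_i)$ gives a smooth variation $\xi=\sum c_i\xi_i$, and hence a compatible path $J_t\exp(-J_t\xi_t)$. These sequences form our Banach space of parameters.

Fix a subgroup $H$ containing the identity component, an action of $H$ on a closed surface $S$, and a slice as above. Countably many such choices account for all negative curves. Consider the universal moduli space of simple equivariant maps whose image has stabilizer exactly $H$. We claim that it is cut out transversally.

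Let $\eta\ne0$ be an invariant element orthogonal to the image of $\mathcal L^H$. By averaging, it is orthogonal to the image of $\mathcal L$. So it is smooth, and nonzero on a dense open set. The curve $C$ has finitely many other translates, each meeting $C$ in a finite set. Choose an embedded point of $C$ that lies on none of them and at which $\eta\neq0$.

As in [MS, §3.2], there is a compatible variation $\xi$, supported near this point and away from the other translates, with
$$\int_S\langle\eta,\xi\circ du\circ j\rangle>0.$$
Translating $\xi$ by an element of $H$ leaves the integral unchanged. Translating it by any other element makes the integral zero. So the $G$-average of $\xi$ still pairs positively with $\eta$, which proves the claim.

By the Sard–Smale theorem, for generic parameters and at every solution, the image of $\mathcal L^H$ and the derivative in $t$ together span the target. Hence every negative curve of every $J_t$ satisfies
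$$\dim(\operatorname{coker}D_C)^H\le1.$$

On the other hand, $\deg\nu_C<0$ by (4.2), so $D_C$ is injective by the similarity principle. This dimension is therefore minus the index of $D_C$ on invariant sections. That index is even, because $D_C$ is equivariantly homotopic to its complex-linear part. So the dimension is zero. ∎

**4.5. Remark.** The proof also applies to a single $J$, with the $\xi_i$ compactly supported in a given invariant open set $U$. It then shows that, generically, all negative curves meeting $U$ are unobstructed.

### From deformation to isotopy

Assume now that $b^+=1$. Let $\mathcal K(J)$ be the set of invariant classes that contain a symplectic form taming $J$. By averaging, the form can be taken to be invariant.

**4.6. Proposition.**

*(a) If $J_t$ is a path of regular $\omega_t$-compatible structures, then $\mathcal K(J_t)$ is independent of $t$.*

*(b) If $J$ is regular and $\omega$-compatible, then $\mathcal C_G(M,\omega)=\mathcal K(J)$.*

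*(c) Every class in $\mathcal C_G(M,\omega)$ is positive on every unobstructed curve of every invariant $\omega$-compatible structure.*

*Proof.* (a) Fix an invariant class $a\in\mathcal P$. The set of $t$ with $a\in\mathcal K(J_t)$ is open, because taming is an open condition. If $a\notin\mathcal K(J_t)$, Theorem 2.11 gives a negative $J_t$-curve $C$ with $a\cdot C\le0$. By Lemma 4.3 it persists for nearby $t$. So the complement is open too.

(b) Linear interpolation gives $\mathcal K(J)\subset\mathcal C_G(M,\omega)$. Conversely, let $\omega_t$ join $\omega$ to a form in the class $a$. Lemma 4.4 provides regular paths $J_t$ with $J_0$ arbitrarily close to $J$, and by (a) we have $a\in\mathcal K(J_1)=\mathcal K(J_0)$. If $a$ were not in $\mathcal K(J)$, a negative $J$-curve with $a\cdot C\le0$ would persist to $J_0$, which is impossible.

(c) The curve persists to a nearby regular structure, and (b) applies. ∎

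*Proof of Theorem 2.8.* (a) Choose a regular path $J_t$ along the deformation. By Proposition 4.6(a), each $J_t$ is tamed by an invariant form in the class $[\omega]$. This condition on the form is convex, and it is open in $t$. A partition of unity in $t$ therefore gives a smooth path of cohomologous invariant symplectic forms from $\omega$ to $\omega'$. Apply the equivariant Moser theorem.

Parts (b) and (c) follow as in McDuff's nonequivariant argument [M3].

(b) The two blowups are cohomologous and deformation equivalent by Facts 4.1(1). Apply (a).

(c) Necessity is Facts 4.1(1). For sufficiency, choose an invariant $\widetilde\omega$-compatible structure for which the exceptional spheres are holomorphic, and perturb it to a regular $J$. The spheres persist. By Proposition 4.6(b), the given class contains an invariant form taming $J$. The spheres stay symplectic along the segment from $\widetilde\omega$ to this form.

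Blowing down, we get a deformation from $\omega$ to a cohomologous form that has the required balls. Apply (a). ∎

## 5. Existence of models

We use Pinsonnault's lemma [Pi, Lemma 1.2]: on an irrational ruled manifold, each exceptional class of minimal area contains an embedded $J$-sphere, for every tame $J$. The sphere is unique by positivity of intersections.

*Proof of Theorem 2.6(a).* We follow [HK], blowing down all minimal classes at once. Suppose that $k>m$, and choose an invariant compatible $J$. By (2.3) and (2.4), the minimal exceptional classes are the $E_i$ with $\delta_i=\varepsilon_r$. They are pairwise orthogonal, and $G$ permutes them. So their $J$-spheres are disjoint and are permuted by $G$. Blow them down equivariantly and repeat. The resulting vectors are given by [HK, Lemma 4.12]. ∎

*Proof of Theorem 2.6(b).* Assume that $M=M_0$, and choose an invariant compatible $J$. All $2m$ exceptional classes are minimal. Their $J$-spheres form $m$ disjoint pairs, each meeting transversally at one point.

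The construction of a fibration from holomorphic spheres goes back to McDuff [M2]; compare [CLW] and [Z2]. We first standardize the pairs, so that the fibration is smooth near them.

**Step 1: a complex structure near the pairs.** Let $C_1\cup C_2$ be a pair, with node $p$ and stabilizer $H=G_p$. Write $T_pM=L_1\oplus L_2$, where $L_i=T_pC_i$. Let
$$Q\subset(L_1\cup\infty)\times(L_2\cup\infty)\times(L_1\otimes L_2)$$
be the closure of the graph of $(x_1,x_2)\mapsto x_1\otimes x_2$. This is a smooth complex surface with an action of $H$. It fibers over $L_1\otimes L_2$, and the central fiber $Q_0$ is a pair of $(-1)$-curves.

Let $H_1\subset H$ be the subgroup preserving each $C_i$. Since $H_1$ is compact and fixes $p$, there is an $H_1$-equivariant biholomorphism $L_i\cup\infty\to C_i$ whose derivative at $0$ is the identity.

This map lifts to an equivariant isomorphism of normal bundles that is the identity at $p$. Indeed, the bundle of homomorphisms between them has degree zero. For an invariant holomorphic structure on it, the unique holomorphic section equal to the identity at $p$ is invariant and nowhere zero.

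Choose invariant Hermitian metrics in which the branches are orthogonal at the nodes. The normal exponential maps extend our data to maps $\phi_i$, defined near the two components of $Q_0$. The derivative of $\phi_i$ is complex linear along its component, and is the identity at the node. If $H\ne H_1$, we obtain $\phi_2$ from $\phi_1$ by symmetry.

In equivariant coordinates at $p$, set
$$\phi_0(x_1,x_2)=\phi_1(x_1,0)+\phi_2(0,x_2).$$
Near the $i$th axis, interpolate from $\phi_0$ to $\phi_i$ by a radial cutoff on $h\le|x_i|\le2h$. The two maps agree on that axis, so along the axis the interpolation has derivative $\mathrm{id}+O(h)$.

For small $h$ we obtain an equivariant embedding $\phi$ of a neighborhood of $Q_0$. It carries the complex structure of $Q$ to one that is $O(h)$-close to $J$ along the pair, and hence tame near the pair. Do this for one pair in each $G$-orbit and translate. After shrinking the neighborhoods, extend the result to an invariant tame structure $J'$ on $M$.

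**Step 2: the fibration.** Let $A$ be the class of a simple $J'$-sphere that is not in a pair. Since $\pi_2(\Sigma)=0$, we have $A\cdot F=0$. The numbers $A\cdot E_i$ and $A\cdot(F-E_i)$ are nonnegative, so both vanish. Thus $A$ is a positive multiple of $F$. By adjunction, $A=F$ and the sphere is embedded.

The one-point Gromov–Witten invariant of $F$ is nonzero [HK, Facts 4.3]. So by Gromov compactness, every point outside the pairs lies on such a sphere. These spheres are pairwise disjoint, miss the pairs, and form a smooth fibration [M2]. Near a pair they are the fibers of $Q$.

We obtain a smooth equivariant map $\pi$ from $M$ to a closed oriented surface. Comparing Euler characteristics shows that this surface is $\Sigma$.

**Step 3: the complex structure.** Give $\Sigma$ an invariant complex structure that agrees with that of $L_1\otimes L_2$ near each critical value. Over the regular values, the holomorphic parametrizations of the fibers form an equivariant principal $PGL_2(\mathbb C)$-bundle. Choose an invariant connection on it that, near the critical values, is compatible with the holomorphic structure coming from $Q$.

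Over a Riemann surface, every connection defines a holomorphic structure. We get an invariant integrable structure $I$ on $M$ for which $\pi$ is holomorphic. It equals $J'$ along the fibers and near the pairs. The surface $(M,I)$ is a blowup of a $\mathbb{CP}^1$-bundle over a curve, so it is projective.

**Step 4: the deformation.** We use the Thurston–Gompf argument [Go]. Let $\sigma$ be an invariant area form on $\Sigma$. Since $\omega$ is positive on the fibers,
$$(\omega+s\pi^*\sigma)^2=\omega^2+2s\,\omega\wedge\pi^*\sigma>0\qquad\text{for }s\ge0.$$
Moreover $\pi^*\sigma(v,Iv)\ge0$, with equality only on $\ker d\pi$, and there $\omega$ tames $I$. By compactness, $\omega+s\pi^*\sigma$ tames $I$ for large $s$. A segment joins it to an invariant Kähler form. So $(M,I)$ is a model.

**Step 5: independence of choices.** The fibration depends only on the choices of $J$ and in Step 1. Any two sets of choices can be joined by a path:

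- the structures $J$, and the extensions $J'$, form contractible spaces;
- the parametrizations of $C_i$ form an affine space;
- two normal bundle isomorphisms differ by the exponential of an invariant function vanishing at $p$;
- the metrics, cutoffs and germs of coordinates can be interpolated, with $h$ uniformly small.

Along such a path, the maps $\phi$ trivialize the family of fibrations near the singular fibers. The equivariant Ehresmann theorem extends this trivialization over the rest. ∎

*Proof of Theorem 2.6(c).* Starting from the conic bundle, blow up one orbit $G\cdot z$ at a time. By Facts 4.1(1) we obtain a model of $M$, and at each step we may move $z$ within its stratum $W$, which is a connected complex submanifold.

Since there is a finite orbit, $G$ acts on $\Sigma$ through a finite group. If $\pi|_W$ is nonconstant, a general point of $W$ satisfies condition (1) of Definition 2.5. If $W$ is a point, (2) holds. Otherwise $W$ is open in a fiber component, which $G_z$ fixes pointwise, and a general point satisfies (3). ∎

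## 6. Existence of invariant symplectic forms

The resolution of the quotient was used to study finite symplectic actions by Chen [Ch]. For the trivial group, Theorem 2.9(a) follows from the work of Li and Liu [LL]. For cones relative to a divisor, see [MO].

*Proof of Theorem 2.9(a).* Let $I$ be the complex structure of $X$, and fix an invariant Kähler form. Choose small disjoint closed balls, permuted by $G$, around the points lying over the singularities of $X/G$. Let $U$ be the set of points outside these balls that have trivial stabilizer. Then $U/G$ is an open subset of $Y$.

Perturb $I$ over $U$ as in Remark 4.5, scaling the $\xi_i$ so that the series converges smoothly on $Y$ as well. We get an invariant compatible $J$ on $X$ and a structure $J_Y$ on $Y$, both unchanged outside $U$ and $U/G$. For a small perturbation, $J_Y$ is tamed by a Kähler form.

A $J$-curve that is not fixed has only finitely many points with nontrivial stabilizer, and cannot lie in a ball. So it meets $U$. Hence a generic $J$ is regular, and $\mathcal C_G(X)=\mathcal K(J)$. By ordinary transversality, we may also assume that every $J_Y$-curve meeting $U/G$ has nonnegative index.

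Each $J$-curve $C$ determines a $J_Y$-curve $\overline C$, the proper transform of its image in $X/G$. Conversely, every $J_Y$-curve that is not contracted in $X/G$ arises in this way. Over the balls both statements are complex geometry, since the structures there are integrable. Elsewhere the quotient map is pseudoholomorphic, and a curve outside the branch locus lifts to a finite cover away from finitely many punctures. The lift extends continuously over these. It has finite area by Gromov's Schwarz lemma, so the singularities are removable [Gr]. In all cases, $a_Y\cdot\overline C$ is a positive multiple of $a\cdot C$.

Suppose that $a\in\mathcal K(J)$. Then $a$ is positive on all $J$-curves, including the fixed ones. Each $E\in\mathcal E(Y)$ has nonzero Gromov–Witten invariant, so it is a sum of $J_Y$-spheres. They are not all contracted, because $c_1(E)=1$, while $c_1\le0$ on the curves contracted by a minimal resolution. So $a_Y\cdot E>0$.

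Conversely, suppose that the inequalities hold and $a\notin\mathcal K(J)$. Theorem 2.11 gives a $J$-curve $C$ with $a\cdot C\le0$. It is not fixed, so $\overline C$ meets $U/G$.

We have $b^+(Y)=1$, and $a_Y$ lies in the forward cone of $Y$. Indeed, it has positive square and pairs positively with the nef class induced by our Kähler class. Since $a_Y\cdot\overline C\le0$, the light cone lemma gives $\overline C^2<0$. If $\gamma$ is the genus of the domain of $\overline C$, the index and adjunction inequalities read
$$1-\gamma\le c_1(\overline C)\le\overline C^2+2-2\gamma.$$
So $\gamma=0$, $\overline C^2=-1$, and equality holds in adjunction. Thus $\overline C$ is an embedded exceptional sphere, contradicting the assumption on $a_Y$. ∎

**6.1. Lemma.** *In a surface in general position, all fiber components are unobstructed.*

*Proof.* The fiber components of a conic bundle, and all newly created exceptional curves, have $H^1(C,\nu_C)=0$.

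Now blow up an orbit $G\cdot z$. Let $C$ be an unobstructed fiber component that meets it, with stabilizer $H$ and proper transform $\widetilde C$. There is an equivariant exact sequence
$$0\to\nu_{\widetilde C}\to\nu_C\to V\to0,\qquad V=\bigoplus_{x\in C\cap G\cdot z}\nu_{C,x}.$$
So it suffices to show that $H^0(C,\nu_C)^H\to V^H$ is onto. We follow the cases of Definition 2.5.

In case (1), $\nu_C$ is equivariantly trivial and $C\cap G\cdot z$ is one $H$-orbit. The map is then an isomorphism.

In case (2), $T_xX$ has no $G_x$-invariants. If $G_x$ preserves $C$, then $\nu_{C,x}$ is a quotient of $T_xX$. Otherwise $x$ is a node whose branches are exchanged by $G_x$, and $T_xX$ is induced from the $H_x$-module $\nu_{C,x}$. Either way, $V^H=0$.

In case (3), $C$ is a fixed curve, so again $V^H=0$. ∎

*Proof of Theorem 2.9(b).* Necessity follows from Lemma 6.1 and Proposition 4.6(c). We prove sufficiency.

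Suppose that $G$ is finite and $\Sigma/G$ has positive genus. Each $E\in\mathcal E(Y)$ is a sum of holomorphic rational curves, not all contracted in $X/G$. These lie in fibers of $Y\to\Sigma/G$, so the uncontracted ones come from fiber components of $X$. Thus $a_Y\cdot E>0$, and part (a) applies.

Suppose that $G$ contains a circle. Let $C$ be a negative holomorphic curve that is not in a fiber. The circle preserves $C$ and acts on its normalization, which has positive genus. If this action were nontrivial, it would have no fixed points. Then $C$ would be an embedded torus with normal bundle of degree zero, contradicting $C^2<0$. So $C$ is a fixed curve. Hence $a$ is positive on all negative curves, and Theorem 2.11 gives $a\in\mathcal K(I)\subset\mathcal C_G(X)$. ∎

*Proof of Corollary 2.10.* Take a model in general position. By the preceding proof, $[\omega]$ is positive on all holomorphic curves. It has type $(1,1)$ because $b^+=1$, so it is a Kähler class [La]. Average a Kähler form in this class, and apply Theorem 2.8(a). ∎

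## 7. Uniqueness of the action

*Proof of Theorem 2.7.* (a) Necessity is part of Theorem 2.6(b). For sufficiency, identify the two fibrations. We then have two forms $\omega,\omega'$ on $M$, with complex structures $I,I'$ from Step 3.

The form $\omega'$ is positive on the fibers at regular points. At a node, the limits of the oriented tangent planes of nearby fibers are exactly the $I$-complex lines, and also exactly the $I'$-complex lines. So $\omega'$ tames $I$ on $\ker d\pi$ everywhere. Step 4 now shows that $\omega$ and $\omega'$ are deformation equivalent.

Their classes agree on all fiber components, so they differ by a multiple of $F$. This multiple is zero because the volumes agree. Apply Theorem 2.8(a).

(b) Sufficiency is Theorem 2.8(b). For necessity, identify $M$ with $M'$. The last blowups give two invariant systems of disjoint symplectic spheres, each representing the exceptional classes of minimal area. Each system is holomorphic for some invariant compatible structure. Join these structures by a path $J_t$.

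By Pinsonnault's lemma, each $J_t$ has a unique such system. It varies smoothly with $t$, because $\operatorname{coker}D_C=0$ for an embedded $(-1)$-sphere. By Facts 4.1(2), blowing down gives a path of cohomologous invariant forms together with a path of centers. The equivariant Moser theorem yields the required isomorphism. ∎

## Appendix A. Proof of Theorem 2.11

We use Sullivan's duality between taming forms and positive currents [Su]. Give $M$ the metric $\omega(\cdot,J\cdot)$. A **positive current** is a functional
$$T(\alpha)=\int\alpha(v,Jv)\,d\mu(v)$$
on two-forms, where $\mu$ is a finite positive measure on the unit tangent bundle. We also write $\mu$ for its pushforward to $M$. The current is **closed** if it vanishes on exact forms, and it then has a homology class.

**A.1. Lemma.** *Let $T$ be a closed positive current and $C$ a $J$-curve.*

*(a) If $\mu(C)=0$, then $[T]\cdot[C]\ge0$.*

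*(b) The current $T_C$ obtained by restricting $\mu$ to vectors based on $C$ is a nonnegative multiple of integration over $C$.*

The closedness of $T_C$ is due to Elkhadhra [El]. We prove both parts from one estimate. A closely related estimate for a resolvent kernel, and a Cauchy–Schwarz argument of the same kind, appear in the recent preprint [OAI] on Donaldson's tamed-to-compatible conjecture. We do not use its results.

*Proof.* Let $h>0$ be small, and let $K$ denote constants independent of $h$.

**A form dual to $C$.** Take the Mathai–Quillen Thom form of $TM$ for the Levi-Civita connection [MQ], radially compressed into the unit disc bundle. Its terms have vertical degrees $4$, $2$ and $0$. The first is $\rho(|w|)$ times the vertical volume form, where $\rho>0$ on $[0,1)$ and $\rho=0$ beyond.

Its pullback $\Theta_h$ under $(y,x)\mapsto h^{-1}\exp_y^{-1}(x)$ is Poincaré dual to the diagonal of $M\times M$. Integrating over $y\in C$ gives a closed two-form $\tau_h$. It is Poincaré dual to $C$ and supported within distance $h$ of $C$.

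Let $e\in T_yC$ and $v\in T_xM$ be unit vectors, with $r=\operatorname{dist}(x,y)\le h$. Let $P$ be parallel transport from $x$ to $y$, and let $s$ be the distance from $Pv$ to $T_yC$. The covariant derivatives of $\exp_y^{-1}(x)$ in the directions $e$ and $v$ are $-e+O(r^2)$ and $Pv+O(r^2)$. The terms of vertical degree at most $2$ contribute $O(h^{-2})$. Hence
$$\Theta_h(e,Je,v,Jv)=h^{-4}\rho(r/h)\operatorname{vol}(e,Je,Pv,PJv)+O(h^{-2}).$$
Since $PJv=JPv+O(r)$,
$$\operatorname{vol}(e,Je,Pv,PJv)=s^2+O(sr)\ge\tfrac12s^2-Kr^2.$$
By monotonicity, the part of $C$ in a ball of radius $h$ has area at most $Kh^2$. Therefore
$$\tau_h(v,Jv)\ge\tfrac12h^{-4}\int_C\rho(r/h)\,s^2\,dy-K.\tag{A.2}$$

**Part (a).** Let $f$ be the distance to $C$. By (A.2),
$$[T]\cdot[C]=T(\tau_h)\ge-K\mu\{f\le h\}.$$
The right side tends to $-K\mu(C)=0$.

**Part (b).** Let $\beta$ be a one-form that vanishes near the finitely many singular points of $C$. Let $A_h$ be the set of unit vectors based in $\operatorname{supp}\beta\cap\{0<f\le h/4\}$. Then $\mu(A_h)\to0$.

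For $v\in A_h$ based at $x$, let $s_0$ be the value of $s$ at the point $y_0\in C$ nearest to $x$. The points of $C$ within $h/4$ of $y_0$ have total area at least $h^2/K$. At these points, $r\le h/2$ and $|s-s_0|\le Kh$. So (A.2) gives
$$h^{-2}s_0^2\le K\bigl(\tau_h(v,Jv)+K\bigr).$$
The right side is nonnegative for all unit vectors, and its $\mu$-integral does not depend on $h$, because $T$ is closed. Hence
$$\int_{A_h}h^{-2}s_0^2\,d\mu\le K.$$

Put $\chi_h=\chi(f/h)$, where the cutoff $\chi$ equals $1$ near $0$ and vanishes on $[\frac14,\infty)$. The gradient of $f$ at $x$ is the parallel transport of a unit normal at $y_0$. So $|df(v)|$ and $|df(Jv)|$ are at most $s_0+Kh$. By closedness and the Cauchy–Schwarz inequality,
$$|T(\chi_h\,d\beta)|=|T(d\chi_h\wedge\beta)|\le K\int_{A_h}(h^{-1}s_0+1)\,d\mu\le K\mu(A_h)^{1/2}.$$
Letting $h\to0$ gives $T_C(d\beta)=0$.

If a function $\psi$ vanishes on $C$, it follows that $T_C(d\psi\wedge\beta)=-T_C(\psi\,d\beta)=0$. So, away from the singular points, $T_C(\alpha)$ depends only on the pullback of $\alpha$ to $C$. Thus $T_C$ is a closed top-dimensional current on the connected smooth part of $C$. It is therefore a constant multiple of integration there, and the constant is nonnegative.

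It remains to see that $\mu$ gives no mass to a point $p$. Choose a local primitive $\lambda$ of $\omega$ that vanishes at $p$, and a cutoff $\psi_h$ at scale $h$ equal to $1$ near $p$. The identity $T(d(\psi_h\lambda))=0$ gives
$$\mu\{p\}\le K\mu\bigl(B_h(p)\setminus\{p\}\bigr),$$
and the right side tends to zero. ∎

We also need the following standard consequence of Taubes's theorem [Ta] and the wall-crossing formula; see [LL].

**A.3. Lemma.** *Suppose that $b^+=1$ and $J$ is $\omega$-compatible. Then every rational class in $\mathcal P$ is a positive linear combination of classes of $J$-curves.*

Indeed, a large integral multiple of the class has nonzero Seiberg–Witten invariant in Taubes's chamber, where insertions from $H_1$ are allowed.

*Proof of Theorem 2.11.* The conditions are clearly necessary. Assume that they hold. By the light cone lemma, $a$ is then positive on all $J$-curves.

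For small $\epsilon>0$, the class $a-\epsilon[\omega]$ lies in the open convex cone $\mathcal P$. So it is a positive combination of rational classes in $\mathcal P$. By Lemma A.3,
$$a=\epsilon[\omega]+\sum_{i=1}^N m_i[C_i],$$
with $m_i>0$ and distinct $J$-curves $C_i$.

Let $T$ be a nonzero closed positive current. Applying Lemma A.1(b) repeatedly, write $T=\sum c_iC_i+R$. Here $c_i\ge0$, and $R$ is a closed positive current with no mass on any $C_i$. Then
$$a\cdot[T]=\sum_i c_i\,a\cdot[C_i]+\epsilon R(\omega)+\sum_i m_i\,[C_i]\cdot[R].$$
The last sum is nonnegative by Lemma A.1(a). The other terms are nonnegative, and they vanish together only if $T=0$. So $a\cdot[T]>0$.

Suppose that no closed form $\alpha$ in the class $a$ tames $J$. The functions $v\mapsto\alpha(v,Jv)$ on the unit tangent bundle then form an affine space that misses the open cone of positive continuous functions. By the Hahn–Banach and Riesz theorems, some nonzero positive current $T$ is nonpositive on all these forms. It must vanish on exact forms, so it is closed and $a\cdot[T]\le0$. This is a contradiction. ∎
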